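\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\pD}{\partial D}

\title{A variational derivation of the top term of the indicator function for the wave equation in media with several types of cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
M.~Kawashita and W.~Kawashita determined the top term of the indicator function of the enclosure method when Dirichlet cavities and dissipative cavities occur together. We give a short proof of their theorem. Up to a small error, the indicator function is the maximum of a quadratic functional. A trace inequality bounds this maximum from above, and one explicit trial function gives the matching bound from below. No asymptotic solution or reflection argument is needed. We also correct one point of the original statement. Its error rate $O(\tau^{-1/2})$ holds for $C^{2,1}$ boundaries, but can fail if the observation region is only $C^2$.
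\end{abstract}

\section{Introduction}

The enclosure method, due to M.~Ikehata \cite{I99}, locates an unknown object through the behavior of an indicator function as a parameter tends to infinity. For the wave equation observed over a finite time, the decay rate of this function gives the distance to the object, and its sign reflects the boundary condition \cite{I12}. If cavities of different types lie at the same distance from the observer, their contributions have the same order and may have opposite signs. One then needs the top term itself. M.~Kawashita and W.~Kawashita computed it in \cite[Theorem 3.1]{KK}. The aim of this paper is a simpler proof of that theorem.

We work in the setting of \cite{KK}, with real-valued functions. Let $D^{n_+}$, $D^{n_-}$, $D^d$ be bounded open subsets of $\R^3$ with $C^2$ boundaries and disjoint closures. Put $D^n=D^{n_+}\cup D^{n_-}$, $D=D^n\cup D^d\neq\emptyset$ and $\Omega=\R^3\setminus\overline D$. The unit normal $\nu=\nu_x$ of $\pD$ points into $\Omega$. For constants $\gamma_0,T>0$, the wave $u$ solves
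\begin{equation}\label{wave}
\left\{\begin{array}{ll}
(\partial_t^2-\gamma_0\Delta)u=0 &\text{in }(0,T)\times\Omega,\\
(\gamma_0\partial_\nu-\lambda_1\partial_t-\lambda_0)u=0 &\text{on }(0,T)\times\pD^n,\\
u=0 &\text{on }(0,T)\times\pD^d,\\
u(0,\cdot)=0,\quad \partial_tu(0,\cdot)=f &\text{in }\Omega.
\end{array}\right.
\end{equation}
Here $\lambda_0,\lambda_1\in L^\infty(\pD^n)$, and for some $\mu_1>0$,
\begin{equation}\label{types}
0\le\lambda_1<\sqrt{\gamma_0}-\mu_1\ \text{ a.e. on }\pD^{n_+},\qquad
\lambda_1>\sqrt{\gamma_0}+\mu_1\ \text{ a.e. on }\pD^{n_-}.
\end{equation}
The wave is emitted and observed in a nonempty open set $B$ with $C^2$ boundary and $\overline B\subset\Omega$. The datum $f\in L^2(\R^3)\cap L^\infty(\R^3)$ vanishes outside $\overline B$, and $f|_{\overline B}\in C^1(\overline B)$.

Let $V=\{\varphi\in H^1(\Omega)\mid\varphi=0\text{ on }\pD^d\}$. We use the standard fact (see \cite[Chapter XVIII]{DL} and \cite{I12}) that (\ref{wave}) has a unique weak solution, which lies in $C([0,T];V)\cap C^1([0,T];L^2(\Omega))$. It takes the given initial values, and for all $\varphi\in V$,
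\begin{equation}\label{weak}
\frac{d}{dt}\Big(\int_\Omega\partial_tu\,\varphi\,dx+\int_{\pD^n}\!\lambda_1u\varphi\,dS\Big)
+\gamma_0\int_\Omega\nabla u\cdot\nabla\varphi\,dx+\int_{\pD^n}\!\lambda_0u\varphi\,dS=0.
\end{equation}
For $\tau>0$, the solution $v\in H^2(\R^3)$ of $(\gamma_0\Delta-\tau^2)v+f=0$ is
\begin{equation}\label{free}
v(x)=\int_B\Phi_\tau(x,y)f(y)\,dy,\qquad
\Phi_\tau(x,y)=\frac{e^{-\tau|x-y|/\sqrt{\gamma_0}}}{4\pi\gamma_0|x-y|}.
\end{equation}
The indicator function is
\[
I_\tau=\int_\Omega f\,(\mathcal L_Tu-v)\,dx,\qquad
\mathcal L_Tu=\int_0^Te^{-\tau t}u(t,\cdot)\,dt,
\]
and the relevant lengths are
\[
l_0={\rm dist}(D,B),\qquad l_0^+={\rm dist}(D^{n_+},B),\qquad l_0^-={\rm dist}(D^{n_-}\cup D^d,B).
\]

If $l_0^+\ne l_0^-$, elliptic estimates suffice to recover $l_0$; see the earlier result recalled in \cite[Theorem 1.2]{KK}. For the top term we know of two methods. Ikehata \cite{I14,I17} treats cavities of a single type with $C^3$ boundary, when $B$ is a ball. Following Lax and Phillips, he reflects $v$ across $\pD$ and estimates the error which the reflected function leaves in the equation. In \cite{KK}, the types are mixed, $\pD$ is $C^4$ and $B$ is convex. There the reflected kernel is approximated by solving eikonal and transport equations, and the remainder is controlled through a further boundary value problem.

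Both methods approximate the reflected wave. We estimate only the number $I_\tau$, by writing it as a maximum. The upper and lower bounds then come from completing a single square on $\pD$, and the reflection coefficient appears as the point where that square vanishes. All three types of cavities are handled at once.

The ingredients have precedents. Our maximum formula is the Dirichlet principle applied to Ikehata's energy identity \cite[(2.3)]{I17}. His bounds \cite[(1.8), (1.9)]{I17}, which go back to \cite{I12}, correspond to taking the trial function zero and to discarding the energy in $\Omega$. The boundary integral in Proposition \ref{key} appears heuristically in \cite[Remark 2.2]{I17}. We close the gap between these two bounds with a sharp trace inequality and an exponential boundary layer. Both are familiar from the Robin eigenvalue problem with a large parameter \cite{LP,PP,BKL}, and we prove the forms we need. As in \cite{I14,I17,KK}, the last step is the Laplace method.

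One clause of \cite[Theorem 3.1]{KK} has to be corrected. It asserts an error rate $O(\tau^{-1/2})$ when $\partial B$ is only $C^2$, and Example \ref{counter} shows that this is false. The Laplace lemma used there, \cite[Lemma 4.3]{KK}, gives that rate for a $C^{2,1}$ phase. We prove the rate for $C^{2,1}$ boundaries, and $o(1)$ for $C^2$ boundaries. All the other conclusions are proved under hypotheses weaker than those of \cite{KK}.

Section \ref{sec:nondeg} fixes the geometry near the closest points. Section \ref{sec:main} states the theorem and reduces $I_\tau$ to a maximum, which is estimated in Section \ref{sec:trial}. Section \ref{sec:top} evaluates the main term and proves the theorem, using a remainder estimate shown in Section \ref{sec:rem}. The Appendix treats the truncation at time $T$.

\section{The non-degenerate condition and local coordinates}\label{sec:nondeg}

Let $E_0=\{(x,y)\in\overline D\times\overline B\mid |x-y|=l_0\}$. This is a nonempty compact subset of $\pD\times\partial B$. For $(x_0,y_0)\in E_0$, the segment from $x_0$ to $y_0$ is normal to both surfaces, and $y_0=x_0+l_0\nu_{x_0}$.

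\begin{Def}[{\cite[Definition 2.2]{KK}}]\label{nondeg}
The sets $D$ and $B$ satisfy the non-degenerate condition if each $(x_0,y_0)\in E_0$ admits $c_0>0$ such that
\[
|x-y|\ge l_0+c_0(|x-x_0|^2+|y-y_0|^2)
\]
for all $(x,y)\in\pD\times\partial B$ near $(x_0,y_0)$.
\end{Def}

We assume this condition. Then $E_0$ is discrete, hence finite. Fix $(x_0,y_0)\in E_0$, and take Cartesian coordinates with $x_0=0$ and $\nu_{x_0}=(0,0,1)$. The points $x\in\pD$ near $x_0$ and $y\in\overline B$ near $y_0$ are
\begin{equation}\label{coord}
x=(\sigma,-g(\sigma)),\qquad y=(\eta,\,l_0+h(\eta)+\xi)\qquad(\sigma,\eta\in\R^2,\ \xi\ge0),
\end{equation}
where $g,h$ are $C^2$ and vanish at $0$ together with their gradients. With $p=l_0+g(\sigma)+h(\eta)+\xi$ we have $|x-y|=p+|\sigma-\eta|^2/(|x-y|+p)$. Therefore
\begin{equation}\label{dist}
|x-y|=l_0+\xi+g(\sigma)+h(\eta)+\frac{|\sigma-\eta|^2}{2l_0}
+O\big((|\sigma|^2+|\eta|^2+\xi)^2\big).
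\end{equation}
Let $G$ and $H$ be the Hessian matrices of $g$ and $h$ at $0$. By (\ref{dist}) with $\xi=0$, the condition of Definition \ref{nondeg} at $(x_0,y_0)$ says exactly that
\[
Q(\sigma,\eta)=\frac12\Big(G\sigma\cdot\sigma+H\eta\cdot\eta+\frac{|\sigma-\eta|^2}{l_0}\Big)
\]
is positive definite. Taking $\sigma=0$ shows that $M={\rm Id}+l_0H$ is positive definite. Moreover,
\begin{equation}\label{Q}
2Q=l_0^{-1}M(\eta-M^{-1}\sigma)\cdot(\eta-M^{-1}\sigma)+K\sigma\cdot\sigma,\qquad K=G+HM^{-1},
\end{equation}
so $K$ is positive definite too. We put
\begin{equation}\label{A}
\A(x_0)=(\det M)^2\det K=\det({\rm Id}+l_0H)\det(G+H+l_0GH)>0.
\end{equation}
This is the quantity $\A_\alpha(x_0;\pD,\partial B)$ of \cite{KK}. Indeed, the last two determinants equal $1+l_0\,{\rm tr}\,H+l_0^2\det H$ and
\[
\det(G+H)+l_0({\rm tr}\,H\det G+{\rm tr}\,G\det H)+l_0^2\det G\det H,
\]
and the half traces and determinants of $G,H$ are the mean and Gauss curvatures.

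\section{The main theorem and a reduction of $I_\tau$ to a maximum}\label{sec:main}

Define the reflection coefficient $b$ on $\pD$ by
\[
b=\frac{\sqrt{\gamma_0}-\lambda_1}{\sqrt{\gamma_0}+\lambda_1}\ \text{ on }\pD^n,\qquad b=-1\ \text{ on }\pD^d,
\]
and put
\[
\T_0=\sum_{(x_0,y_0)\in E_0}\frac{b(x_0)f(y_0)^2}{2\sqrt{\A(x_0)}}.
\]

\begin{Thm}\label{main}
Let $\pD$ and $\partial B$ be $C^2$, let $\lambda_0\in L^\infty(\pD^n)$, and let $\lambda_1$ be Lipschitz. Suppose that the non-degenerate condition holds. Then, as $\tau\to\infty$,
\begin{equation}\label{asym}
I_\tau=\frac{\pi\gamma_0}{\tau^4}e^{-2\tau l_0/\sqrt{\gamma_0}}\{\T_0+\varepsilon(\tau)\}+O(\tau^{-1}e^{-\tau T}),
\qquad \varepsilon(\tau)\to0.
\end{equation}
If $\pD$ and $\partial B$ are $C^{2,\theta}$ with $0<\theta\le1$, then $\varepsilon(\tau)=O(\tau^{-\theta/2})$. In particular, $\varepsilon(\tau)=O(\tau^{-1/2})$ for $C^{2,1}$ boundaries.

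Already for $C^2$ boundaries, the following hold.

\noindent
(1) If $T<2l_0/\sqrt{\gamma_0}$, then $e^{\tau T}I_\tau\to0$.

\noindent
(2) If $T>2l_0/\sqrt{\gamma_0}$ and $\pm\T_0>0$, then, with the same choice of sign,
\[
\lim_{\tau\to\infty}e^{\tau T}I_\tau=\pm\infty,\qquad
\lim_{\tau\to\infty}\frac{\sqrt{\gamma_0}}{2\tau}\log|I_\tau|=-l_0^\pm.
\]
\end{Thm}

\begin{Remark}\rm
In \cite{KK} it is also assumed that $\pD$ is $C^4$, $\lambda_1$ is $C^2$, $B$ is convex and, for (2), $f$ is bounded away from zero on $\overline B$. A sequel on weaker regularity is announced in \cite[Remark 3.6]{KK}. We have not seen it, and claim no priority for the weaker hypotheses.

If $B$ is a ball of radius $a$, then $H=a^{-1}{\rm Id}$ and
\[
\A(x_0)=\Big(\frac{l_0+a}{a}\Big)^4\det\Big(G+\frac{1}{l_0+a}{\rm Id}\Big).
\]
Thus Theorem \ref{main} contains \cite[Theorem 3.3]{KK}, including its error rate.
\end{Remark}

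It suffices to treat $\gamma_0=1$. Indeed, $\sqrt{\gamma_0}\,u(t/\sqrt{\gamma_0},x)$ solves (\ref{wave}) with the same $f$ and with $(\gamma_0,\lambda_1,\lambda_0,T)$ replaced by $(1,\lambda_1/\sqrt{\gamma_0},\lambda_0/\gamma_0,\sqrt{\gamma_0}\,T)$. Its indicator function at $\tau/\sqrt{\gamma_0}$ equals $\gamma_0I_\tau$, and $b$ is unchanged.

From now on $\gamma_0=1$, $\tau$ is large, and $C,c$ denote positive constants independent of $\tau$. We extend $\lambda_0,\lambda_1$ by zero to $\pD^d$, and write $\|\cdot\|$ for the norm of $L^2(\pD)$. Put
\begin{align*}
\E[\varphi,\psi]&=\int_\Omega(\nabla\varphi\cdot\nabla\psi+\tau^2\varphi\psi)\,dx,\\
\tilde\E[\varphi,\psi]&=\E[\varphi,\psi]+\int_{\pD}(\tau\lambda_1+\lambda_0)\varphi\psi\,dS,
\end{align*}
and abbreviate $\E[\varphi]=\E[\varphi,\varphi]$ and $\tilde\E[\varphi]=\tilde\E[\varphi,\varphi]$. The usual passage to a stationary problem reads as follows. Its proof is in the Appendix.

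\begin{Lemma}\label{reduction}
For large $\tau$ we have $\tilde\E[\varphi]\ge\frac12\E[\varphi]$ on $V$, and there is a unique $w\in V$ with $\tilde\E[w,\varphi]=\int_\Omega f\varphi\,dx$ for all $\varphi\in V$. Moreover,
\[
I_\tau=J_\tau+O(\tau^{-1}e^{-\tau T}),\qquad\text{where}\quad J_\tau=\int_\Omega f(w-v)\,dx.
\]
\end{Lemma}

Call $r\in H^1(\Omega)$ {\it admissible} if $r=-v$ on $\pD^d$, that is, if $v+r\in V$.

\begin{Lemma}\label{maximum}
$J_\tau$ is the maximum, over all admissible $r$, of
\[
F(r)=\int_{\pD}\big\{(v+2r)\partial_\nu v-(\tau\lambda_1+\lambda_0)(v+r)^2\big\}\,dS-\E[r].
\]
\end{Lemma}

\begin{pf}
Green's formula gives
\[
\int_\Omega f(v+2r)\,dx=\E[v,v+2r]+\int_{\pD}(v+2r)\partial_\nu v\,dS.
\]
Since $\E[v,v+2r]+\E[r]=\E[v+r]$, this and the equation for $w$ yield
\[
F(r)=\int_\Omega f(v+2r)\,dx-\tilde\E[v+r]=J_\tau-\tilde\E[v+r-w].
\]
Hence $F(r)\le J_\tau$, with equality for $r=w-v$.
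\end{pf}

\section{Construction of a trial function and bounds for $J_\tau$}\label{sec:trial}

Since $\pD$ is compact and $C^2$, there is $\delta>0$ such that $(x,s)\mapsto x+s\nu_x$ is a $C^1$ diffeomorphism of $\pD\times(-2\delta,2\delta)$ onto a neighborhood of $\pD$, with $s$ the signed distance to $\pD$ (see \cite[Section 14.6]{GT}). Let $\nabla'$ be the gradient along $\pD$. In the collar $0\le s\le\delta$, the volume element is $(1+O(s))\,dS\,ds$. Also $|\nabla r|^2\le|\partial_sr|^2+C|\nabla'r|^2$ there, because $\nu_x$ is a unit normal to the level surfaces of $s$.

The next lemma says that the least energy of a function with slowly varying boundary value $\psi$ is about $\tau\|\psi\|^2$.

\begin{Lemma}\label{trace}
There is $C>0$ such that the following hold for $\tau\ge1$.

\noindent
(1) Every $r\in H^1(\Omega)$ satisfies $\E[r]\ge(\tau-C)\|r\|^2$.

\noindent
(2) Every Lipschitz function $\psi$ on $\pD$ is the trace of some $r\in H^1(\Omega)$ with
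\[
\E[r]\le(\tau+C)\|\psi\|^2+C\tau^{-1}\|\nabla'\psi\|^2.
\]
\end{Lemma}

\begin{pf}
(1) Let $X=(1-s/\delta)\nu_x$ in the collar and $X=0$ elsewhere in $\Omega$. This field is Lipschitz, $|X|\le1$, and $X=\nu$ on $\pD$. By the divergence theorem,
\[
\|r\|^2=-\int_\Omega{\rm div}(r^2X)\,dx\le\int_\Omega(2|r||\nabla r|+Cr^2)\,dx\le\frac{\tau+C}{\tau^2}\,\E[r].
\]
Now use $\tau^2/(\tau+C)\ge\tau-C$.

(2) Let $r=(1-s/\delta)e^{-\tau s}\psi(x)$ in the collar and $r=0$ elsewhere in $\Omega$. Then
\[
\E[r]\le\Big\{\big((\tau+\delta^{-1})^2+\tau^2\big)\|\psi\|^2+C\|\nabla'\psi\|^2\Big\}\int_0^\infty e^{-2\tau s}(1+Cs)\,ds,
\]
and the integral equals $(2\tau)^{-1}+O(\tau^{-2})$.
\end{pf}

We come to the main step. It does not use the non-degenerate condition.

\begin{Prop}\label{key}
Put $N_\tau=\|v\|^2+\|\partial_\nu v-\tau v\|^2+\tau^{-1}\|\nabla'v\|^2$. For large $\tau$,
\[
\Big|J_\tau-2\tau\int_{\pD}b\,v^2\,dS\Big|\le CN_\tau.
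\]
\end{Prop}

\begin{pf}
Every admissible $r$ satisfies
\[
(v+2r)v-\lambda_1(v+r)^2-r^2=2bv^2-(1+\lambda_1)(r-bv)^2\qquad\text{on }\pD.
\]
On $\pD^n$ this follows from $(1+\lambda_1)b=1-\lambda_1$. On $\pD^d$ both sides equal $-2v^2$. Multiplying by $\tau$ and integrating, we obtain
\begin{equation}\label{square}
\begin{split}
F(r)-2\tau\int_{\pD}bv^2\,dS
={}&-\tau\int_{\pD}(1+\lambda_1)(r-bv)^2\,dS\\
&-\big(\E[r]-\tau\|r\|^2\big)+F_1(r),
\end{split}
\end{equation}
where
\[
F_1(r)=\int_{\pD}\big\{(v+2r)(\partial_\nu v-\tau v)-\lambda_0(v+r)^2\big\}\,dS.
\]
By the Schwarz inequality, $|F_1(r)|\le C(\|r\|^2+N_\tau)$ with $C$ independent of $r$.

For the upper bound, use Lemma \ref{trace} (1), $\lambda_1\ge0$ and $|b|\le1$. The right side of (\ref{square}) is at most
\[
-\tau\|r-bv\|^2+C(\|r\|^2+N_\tau)\le(2C-\tau)\|r-bv\|^2+3CN_\tau.
\]
For $\tau\ge2C$ this is at most $3CN_\tau$, for every admissible $r$.

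For the lower bound, take $r$ from Lemma \ref{trace} (2) with $\psi=bv$. This $\psi$ is Lipschitz, since $b$ is Lipschitz and $v$ is smooth near $\pD$. The function $r$ is admissible because $b=-1$ on $\pD^d$. The first term on the right of (\ref{square}) vanishes. The sum of the other two is at least $-CN_\tau$, because $\|bv\|\le\|v\|$ and $\|\nabla'(bv)\|\le\|\nabla'v\|+C\|v\|$. Lemma \ref{maximum} now gives the assertion.
\end{pf}

The quantity $N_\tau$ involves only the explicit function $v$. Section \ref{sec:rem} gives the following bound.

\begin{Lemma}\label{remainder}
Under the non-degenerate condition, $N_\tau=O(\tau^{-5}e^{-2\tau l_0})$.
\end{Lemma}

\section{Asymptotics of the main term of $I_\tau$}\label{sec:top}

Put $L(x,y,\tilde y)=|x-y|+|x-\tilde y|$ on $W=\pD\times\overline B\times\overline B$. We give the Laplace method in full, since its error depends on the regularity of the boundaries.

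\begin{Lemma}\label{laplace}
Let $q$ be bounded and locally Lipschitz on $W$. Under the non-degenerate condition, as $\tau\to\infty$,
\[
\tau^5e^{2\tau l_0}\int_Wq\,e^{-\tau L}\,dS_x\,dy\,d\tilde y
=4\pi^3l_0^2\sum_{(x_0,y_0)\in E_0}\frac{q(x_0,y_0,y_0)}{\sqrt{\A(x_0)}}+o(1).
\]
If $\pD$ and $\partial B$ are $C^{2,\theta}$ with $0<\theta\le1$, the error is $O(\tau^{-\theta/2})$.
\end{Lemma}

\begin{pf}
We have $L\ge2l_0$. Since $x_0$ determines $y_0$ for $(x_0,y_0)\in E_0$, equality holds only at the finitely many points $(x_0,y_0,y_0)$. Outside any neighborhood of these points $L\ge2l_0+c$. As $e^{-L}$ is integrable on $W$, that region contributes $O(\tau^5e^{-c\tau})$.

Near $(x_0,y_0,y_0)$, use (\ref{coord}) for both $y$ and $\tilde y$. The coordinates are $z=(\sigma,\eta,\tilde\eta,\xi,\tilde\xi)\in Z=\R^6\times[0,\infty)^2$. Put
\[
\rho=(|\sigma|^2+|\eta|^2+|\tilde\eta|^2+\xi+\tilde\xi)^{1/2},\qquad
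P=Q(\sigma,\eta)+Q(\sigma,\tilde\eta)+\xi+\tilde\xi.
\]
By (\ref{dist}), $L=2l_0+P+R$, where $R=o(\rho^2)$, and $R=O(\rho^{2+\theta})$ in the $C^{2,\theta}$ case. Since $Q$ is positive definite, $P\ge2c\rho^2$ on $Z$, and $P+R\ge c\rho^2$ on a small neighborhood $\{\rho<\rho_0\}$. There $q\,dS_x\,dy\,d\tilde y=\hat q\,dz$, with $\hat q=q_0+O(\rho)$ and $q_0=q(x_0,y_0,y_0)$. By the mean value theorem,
\begin{equation}\label{error}
|\hat q\,e^{-\tau(P+R)}-q_0e^{-\tau P}|\le C(\rho+\tau|R|)e^{-c\tau\rho^2}\qquad(\rho<\rho_0).
\end{equation}
Scaling $\sigma,\eta,\tilde\eta$ by $\tau^{-1/2}$ and $\xi,\tilde\xi$ by $\tau^{-1}$ gives, for $m\ge0$,
\begin{equation}\label{scale}
\tau^5\int_Z\rho^me^{-c\tau\rho^2}dz=C_m\tau^{-m/2},\qquad
\tau^5\int_Ze^{-\tau P}dz=\int_Ze^{-P}dz.
\end{equation}
Hence $\tau^5$ times the integral of (\ref{error}) is $O(\tau^{-\theta/2})$ in the $C^{2,\theta}$ case. In the $C^2$ case it is $o(1)$, because $|R|\le\kappa\rho^2+C_\kappa\rho^3$ for every $\kappa>0$. The integral of $e^{-\tau P}$ over $\{\rho\ge\rho_0\}$ is exponentially small. Finally, (\ref{Q}) and (\ref{A}) give
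\[
\int_Ze^{-P}dz=\int_{\R^2}\Big(\int_{\R^2}e^{-Q}d\eta\Big)^2d\sigma
=\frac{(2\pi l_0)^2}{\det M}\,\frac{\pi}{\sqrt{\det K}}=\frac{4\pi^3l_0^2}{\sqrt{\A(x_0)}}.
\]
Summing over $E_0$ proves the lemma.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Lemma \ref{reduction}, Proposition \ref{key} and Lemma \ref{remainder} give
\begin{equation}\label{boundary}
I_\tau=2\tau\int_{\pD}bv^2\,dS+O(\tau^{-5}e^{-2\tau l_0})+O(\tau^{-1}e^{-\tau T}).
\end{equation}
By (\ref{free}), the integral here is that of Lemma \ref{laplace} with
\[
q(x,y,\tilde y)=\frac{b(x)f(y)f(\tilde y)}{16\pi^2|x-y||x-\tilde y|}.
\]
It therefore equals $\frac\pi2\tau^{-5}e^{-2\tau l_0}(\T_0+o(1))$, with $O(\tau^{-\theta/2})$ in place of $o(1)$ in the $C^{2,\theta}$ case. This proves (\ref{asym}) and the stated rates.

If $T<2l_0$, then (\ref{asym}) gives $e^{\tau T}I_\tau=O(\tau^{-1})$, which is (1). If $T>2l_0$, it gives $\tau^4e^{2\tau l_0}I_\tau\to\pi\T_0$. This yields the limits in (2) with $l_0$ in place of $l_0^\pm$. By (\ref{types}), $b>0$ on $\pD^{n_+}$ and $b<0$ on $\pD^{n_-}\cup\pD^d$. If $\pm\T_0>0$, then $\pm b(x_0)>0$ for some $(x_0,y_0)\in E_0$, and so $l_0=l_0^\pm$.
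\end{pf}

The following example is not part of the proof. It shows that the rate $O(\tau^{-1/2})$ can fail under the hypotheses printed in \cite[Theorem 3.1]{KK}.

\begin{Example}\label{counter}\rm
Let $\gamma_0=1$, $T>2$ and $0<\theta<1$. Let $D=D^d$ be the unit ball centered at $(0,0,-1)$, and let $f=1$ on $\overline B$, where
\[
B=\{(\eta,y_3)\in\R^2\times\R\mid |\eta|^{2+\theta}+(y_3-2)^2<1\}.
\]
The set $B$ is convex with $C^{2,\theta}$ boundary. We have $l_0=1$, attained only at $x_0=0$, $y_0=(0,0,1)$, and
\[
g(\sigma)=\tfrac12|\sigma|^2+O(|\sigma|^4),\qquad h(\eta)=\tfrac12|\eta|^{2+\theta}+O(|\eta|^4).
\]
Thus $2Q=|\sigma|^2+|\sigma-\eta|^2$, the non-degenerate condition holds, $\A(x_0)=1$ and $\T_0=-1/2$. By (\ref{dist}), $R=R_0+O(\rho^4)$ with $R_0=\frac12(|\eta|^{2+\theta}+|\tilde\eta|^{2+\theta})$. One more term of Taylor's formula in (\ref{error}) gives
\[
|\hat q\,e^{-\tau(P+R)}-q_0(1-\tau R_0)e^{-\tau P}|\le C(\rho+\tau\rho^4+\tau^2\rho^{4+2\theta})e^{-c\tau\rho^2},
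\]
where $q_0=-1/(16\pi^2)$. By (\ref{boundary}) and the scaling used in (\ref{scale}),
\[
\tau^4e^{2\tau}I_\tau=\pi\T_0+\frac{\tau^{-\theta/2}}{8\pi^2}\int_ZR_0e^{-P}dz+O(\tau^{-1/2}+\tau^{-\theta}).
\]
The integral is positive, so the error has exact order $\tau^{-\theta/2}$ and is not $O(\tau^{-1/2})$. Adding more distant cavities of the other two types does not change this formula.
\end{Example}

\section{Estimate of the remainder $N_\tau$}\label{sec:rem}

\begin{pf}[Proof of Lemma \ref{remainder}]
For $x\in\pD$ and $y\in\overline B$, put $\ell=|x-y|\ge l_0$ and $\omega=(y-x)/\ell$. The open ball with center $x-\delta\nu_x$ and radius $\delta$ lies in $D$, so its distance from $y$ is at least $l_0$. Hence
\[
(l_0+\delta)^2\le|\ell\omega+\delta\nu_x|^2=(\ell+\delta)^2-\ell\delta\,|\omega-\nu_x|^2,
\]
which gives
\begin{equation}\label{angle}
|\omega-\nu_x|^2\le2(\delta^{-1}+l_0^{-1})(\ell-l_0).
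\end{equation}
We have $\nabla_x\Phi_\tau=(\tau+\ell^{-1})\Phi_\tau\,\omega$. The normal component of $\omega$ is $1-\frac12|\omega-\nu_x|^2$, and its tangential part has length at most $|\omega-\nu_x|$. So, by (\ref{angle}),
\begin{align*}
\Phi_\tau+|\partial_\nu\Phi_\tau-\tau\Phi_\tau|+\tau^{-1/2}|\nabla'\Phi_\tau|
&\le C(1+\tau|\omega-\nu_x|^2)e^{-\tau\ell}\\
&\le C(1+\tau(\ell-l_0))e^{-\tau\ell}\le Ce^{-\tau(l_0+\ell)/2}.
\end{align*}
Since $f$ is bounded, (\ref{free}) now yields
\[
N_\tau\le Ce^{-\tau l_0}\int_We^{-\tau L/2}\,dS_x\,dy\,d\tilde y.
\]
By Lemma \ref{laplace} with $q=1$ and parameter $\tau/2$, the integral is $O(\tau^{-5}e^{-\tau l_0})$.
\end{pf}

\appendix
\section{Appendix. Comparison of the weak solutions}

\begin{pf}[Proof of Lemma \ref{reduction}]
By $\lambda_1\ge0$ and Lemma \ref{trace} (1), for large $\tau$,
\[
\tilde\E[\varphi]\ge\E[\varphi]-\|\lambda_0\|_{L^\infty}\|\varphi\|^2\ge\tfrac12\E[\varphi].
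\]
The Lax--Milgram theorem gives $w$. Multiply (\ref{weak}) by $e^{-\tau t}$ and integrate by parts over $(0,T)$. For $U=\mathcal L_Tu-w\in V$ and $\varphi\in V$, this gives
\[
\tilde\E[U,\varphi]=-e^{-\tau T}\Big\{\int_\Omega(\partial_tu(T)+\tau u(T))\varphi\,dx+\int_{\pD}\lambda_1u(T)\varphi\,dS\Big\}.
\]
The expression in braces is bounded in modulus by $C(\tau\|\varphi\|_{L^2(\Omega)}+\|\varphi\|)\le C\E[\varphi]^{1/2}$. Taking $\varphi=U$, we obtain
\[
\tau\|U\|_{L^2(\Omega)}\le\E[U]^{1/2}\le Ce^{-\tau T}.
\]
Since $I_\tau-J_\tau=\int_\Omega fU\,dx$, the lemma follows.
\end{pf}

\end{document}
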